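\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\underline{$\triangleright$ \emph{#1}}\ }

\begin{document}

\title[Periodic NLS at logarithmic regularity]{Long time behavior of periodic nonlinear Schr\"odinger equations at logarithmic regularity}
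\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quintic nonlinear Schr\"odinger equation on the circle with a non-resonant potential. Bernier, Gr\'ebert and Robert showed that the low actions of its small solutions are almost preserved for super-polynomial times if the initial datum is in $H^s(\T)$ with $s>2/5$. We prove this for every $s>0$, and we obtain a version of it in logarithmic Sobolev spaces. Only the $L^2$ norm $\eps$ of the datum has to be small, and the variation of an action is bounded by the optimal power $\eps^6$. For the cubic equation, the corresponding result holds in $L^2(\T)$. The proof combines a Birkhoff normal form whose estimates do not depend on the number of modes with an almost conservation law based on time increments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Birkhoff normal form describes the solutions of a Hamiltonian PDE for as long as they remain small in a space on which it can be constructed. For rough solutions this raises two problems: the nonlinearity is not a bounded map, and no conserved quantity controls the norm. Bernier, Gr\'ebert and Robert \cite{BGR} solved them for the quintic nonlinear Schr\"odinger equation in $H^s(\T)$, $s>2/5$, by bringing Strichartz estimates into the normal form. Here we reach the whole range $s>0$ of Bourgain's local theory \cite{Bou93}, as well as data that belong to no Sobolev space of positive order.

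\subsection{Main results and comments}
We consider
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t u=\Lc u+\kappa|u|^{2p-2}u,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $\kappa=\pm1$, and $p=3$ (quintic case) or $p=2$ (cubic case). The operator $\Lc$ is of one of the two following types, which we treat simultaneously.
\begin{itemize}
\item \emph{Convolution potential:} $\Lc=-\partial_x^2+V\ast$, where $V$ has bounded real Fourier coefficients. We set $\mathcal I=\Z$ and $f_k=(2\pi)^{-1/2}e^{ikx}$.
\item \emph{Multiplicative potential:} $\Lc=-\partial_x^2+W$, where $W\in L^2(\T;\R)$ is even, and all solutions are odd in $x$ (Dirichlet conditions on $[0,\pi]$). We set $\mathcal I=\{1,2,\dots\}$ and denote by $f_k$ the real odd eigenfunctions, normalized in $L^2(\T)$ and ordered by increasing eigenvalue.
\end{itemize}
In both cases we write $\Lc f_k=\omega_kf_k$ and $u_k=\int_\T u\overline{f_k}\,dx$, and we have
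\[
D:=\sup_{k\in\mathcal I}|\omega_k-k^2|<\infty
\]
(see \cite[Theorem 4, p.~35]{PT} for the second case). The numbers $|u_k|^2$ are the \emph{actions}. We denote by $\Pi_N$ the orthogonal projector on the modes $|k|\le N$, and set $\Pi_N^\perp=\mathrm{Id}-\Pi_N$ and $\langle x\rangle=(1+x^2)^{1/2}$. The logarithmic Sobolev space $\Hc^\sigma$ is defined by
\[
\|u\|_{\Hc^\sigma}^2=\sum_{k\in\mathcal I}\log^{2\sigma}(e+|k|)\,|u_k|^2 .
\]

Our first statement provides solutions on very long time intervals. It requires no assumption on resonances.

\begin{proposition}\label{prop:long}
Let $p=3$. There exist $c,C>0$ with the following property. Let $N\ge3$ and $\eps,\delta>0$ satisfy $\eps\log^3N\le c$ and $N^{-1}\le\delta\le c$. If
\begin{equation}\label{eq:data}
\|u^{(0)}\|_{L^2}\le\eps\qquad\text{and}\qquad\|\Pi_N^\perp u^{(0)}\|_{\Hc^3}\le\delta,
\end{equation}
then \eqref{NLS} has a unique solution on $|t|\le\delta^{-1/2}$ with $u(0)=u^{(0)}$, and
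\begin{equation}\label{eq:long}
\|u(t)\|_{\Hc^3}\le C(\eps\log^3N+\delta),\qquad|t|\le\delta^{-1/2}.
\end{equation}
If $u^{(0)}\in H^s$ for some $0<s\le1/2$, then $u$ is continuous with values in $H^s$.
\end{proposition}

Uniqueness holds in a class defined in section \ref{sec:local}. This class contains the Bourgain spaces $X^{s,b}$ with $s>0$ and $b>1/2$, so our solutions coincide with those of \cite{BGR} when $s>2/5$.

The dynamical results use the non-resonance condition of \cite[Definition 1.2]{BGR}.

\begin{definition}\label{def:nr}
The frequencies $(\omega_k)_{k\in\mathcal I}$ are \emph{strongly non-resonant}, with exponent $\alpha>0$, if there is $\rho\in(0,1]$ such that
\[
|m_1\omega_{j_1}+\dots+m_q\omega_{j_q}|\ge\rho\,\big(2\min_l\langle j_l\rangle\big)^{-\exp(\alpha(|m_1|+\dots+|m_q|))}
\]
whenever $j_1,\dots,j_q\in\mathcal I$ are distinct and $m_1,\dots,m_q$ are nonzero integers with zero sum.
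\end{definition}

This condition holds almost surely for the Gaussian potentials of \cite[Propositions 1.4 and 1.8]{BGR} (conditioned to be small in the multiplicative case). In the three theorems below we assume that it is satisfied, and we set
\[
T_k(\eps)=\eps^{-\frac1{12\alpha}\log\frac{\log\eps^{-1}}{\log(2\langle k\rangle)}} .
\]
The exponent $\beta>0$ appearing there depends only on $\alpha$.

\subsubsection{Results for the quintic equation}

\begin{theorem}\label{thm:Hs}
Let $p=3$. There exist $C>0$ and, for every $s>0$, a number $\eps_s>0$ such that the following holds. If $0<\eps\le\eps_s$ and
\[
\|u^{(0)}\|_{L^2}\le\eps,\qquad\|u^{(0)}\|_{H^s}\le\exp(\eps^{-1/13}),
\]
then the solution of \eqref{NLS} with $u(0)=u^{(0)}$ exists for $|t|\le\exp(\eps^{-1/13})$. For all $k\in\mathcal I$ and $|t|\le T_k(\eps)$, it satisfies
\begin{equation}\label{eq:main}
\big||u_k(t)|^2-|u_k(0)|^2\big|\le C\eps^6\min\big(\langle k\rangle^\beta,\langle t\rangle\big).
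\end{equation}
\end{theorem}

This is a special case of a result in which regularity enters only through the size of the datum at exponentially high frequencies.

\begin{theorem}\label{thm:log}
Let $p=3$. There exist $\eps_0,C>0$ such that, if $u^{(0)}$ satisfies \eqref{eq:data} with
\[
N=\exp(\eps^{-1/12})\qquad\text{and}\qquad N^{-1}\le\delta\le\eps\le\eps_0,
\]
then \eqref{eq:main} holds for all $k\in\mathcal I$ and $|t|\le\min(\delta^{-1/2},T_k(\eps))$.

In particular, if $\sigma\ge3$, $\|u^{(0)}\|_{\Hc^\sigma}\le\eps$ and $\eps$ is small enough depending on $\sigma$, then \eqref{eq:main} holds for $|t|\le\min(\eps^{-\sigma/24},T_k(\eps))$.
\end{theorem}

\subsubsection{Result for the cubic equation}
The authors of \cite{BGR} raise the question of a dynamical result in $L^2$ for the cubic equation. Our method answers it.

\begin{theorem}\label{thm:cubic}
Let $p=2$. There exist $\eps_0,C>0$ such that, if $\|u^{(0)}\|_{L^2}\le\eps\le\eps_0$, then the solution of \eqref{NLS} with $u(0)=u^{(0)}$ is global and, for all $k\in\mathcal I$ and $|t|\le T_k(\eps)$,
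\[
\big||u_k(t)|^2-|u_k(0)|^2\big|\le C\eps^4\min\big(\langle k\rangle^\beta,\langle t\rangle\big).
\]
\end{theorem}

\subsubsection{Comments on the results}
\begin{itemize}
\item Theorems 1.3 and 1.7 of \cite{BGR} assume $s>2/5$, $\|u^{(0)}\|_{H^s}\le\eps$ and $W\in H^4$. They give the bound $\eps^{6-\nu}$, for any $\nu>0$, on times of the form $T_k(\eps)$ with $1/(12\alpha)$ replaced by a small constant $\mu$. We recover that bound for all $s>0$. It is immediate from \eqref{eq:main} if $C\langle k\rangle^\beta\le\eps^{-\nu}$. For the other modes, the ratio $\log\eps^{-1}/\log\langle k\rangle$ is bounded in terms of $\nu$ and $\beta$, so the times considered are at most $\eps^{-\nu/2}$ if $\mu$ is small. One then uses the bound $C\eps^6\langle t\rangle$, which holds on the whole interval of Theorem \ref{thm:Hs} by \eqref{eq:trivial}.

\item The power $\eps^6$ is optimal. Take a convolution potential and $u^{(0)}=\eps\phi$, where $\phi$ is a trigonometric polynomial with $\Im\big(\overline{\phi_k}(|\phi|^4\phi)_k\big)\neq0$. The first Picard iterate gives $|u_k(t)|^2-|u_k(0)|^2=c(t)\eps^6+O(\eps^{10})$ on $[0,1]$, with $c'(0)\ne0$.

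\item By Theorem \ref{thm:log}, the full time $T_k(\eps)$ is reached, uniformly, for all data with $L^2$ norm at most $\eps$ and spectrum in $|k|\le\exp(\eps^{-1/12})$.

\item We do not reach the endpoint $L^2$ for the quintic equation. The $L^6$ Strichartz estimate has an unavoidable logarithmic loss \cite{Bou93}, and we know of no Cauchy theory in that space (see the discussion in \cite[Section 1.1]{DFGGL}). We leave open whether \eqref{eq:main} holds for all smooth solutions under the sole assumption $\|u^{(0)}\|_{L^2}\le\eps$. Nor do we prove global existence for the quintic equation, which is not needed here.
\end{itemize}

\subsubsection{Related literature}
Classical normal form theorems for PDEs, such as \cite{BG06}, require a regularity that increases with the order of the normal form. Control of the low actions in the energy space, based on strong non-resonance, was introduced in \cite{BG21}; see also \cite{AK}. To our knowledge, the threshold $s>2/5$ of \cite{BGR} was the best one available for the problem considered here.

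The Cauchy theory and the linear theory have progressed since \cite{BGR}. Without potential, Skouloudis and Yu \cite{SY} proved small-mass global well-posedness of the quintic equation for all $s>0$; the value $2/5$ was that of \cite{LWX}. Following the polylogarithmic bound of \cite{GMW}, the sharp $L^6$ Strichartz estimate was obtained by Deng, Fan, Guo, Guo and Luo \cite{DFGGL} and by Li and Yung \cite{LY}. The paper \cite{DFGGL} also gives the lossless $L^q$ estimates for $q<6$. We use both of these Strichartz estimates, but not \cite{SY}.

\subsection{Sketch of proof}
The condition $s>2/5$ is used twice in \cite{BGR}. The error due to a Fourier truncation is estimated at fixed time, through $H^{2/5}\subset L^{10}$, and the growth of the $H^s$ norm is bounded by the $I$-method. We replace both arguments.

\subsubsection{A normal form without loss}
Following Bourgain \cite{Bou04} and \cite{BGR}, we split polynomials according to the level sets of the integer resonance function, and we take moduli of their coefficients as in \cite{BG06}. In \cite{BGR} each level is measured separately, and the sum over the levels costs a logarithm of the number of modes. We sum over the levels \emph{before} taking the supremum over the arguments. The resulting norm is the one that governs the local Cauchy theory, and it behaves well under Poisson brackets (Lemma \ref{lem:poisson}). The remainder is estimated only after integration in time. All constants are then independent of the truncation, which can be removed at no cost. This is enough for the cubic equation.

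\subsubsection{An almost conservation law}
For the quintic equation the normal form lives on $\Hc^3$, and we must keep this norm small. For small $h$, the quantity $\Im\int u(t)\overline{u(t+h)}\,dx$ is close to $\sum\sin(\omega_jh)|u_j(t)|^2$. Its time derivative is a difference of potential energies plus a term which is \emph{cubic} in $u(t+h)-u(t)$. A suitable average over $h$ yields a positive quantity $\mathcal E$ which controls the high modes and essentially satisfies $|\dot{\mathcal E}|\lesssim\mathcal E^{4/3}$. This quantity plays the role of the modified energy in the $I$-method \cite{CKSTT}. The cancellation is an analogue, in the time variable, of the one used in \cite{CET,DR} for the energy of rough Euler flows.

\subsubsection*{Notation}
Unless otherwise stated, constants, including those implicit in $\lesssim$, depend only on $\Lc$, $\alpha$ and $\rho$. They never depend on the truncation parameter $M$.

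\section{A Birkhoff normal form theorem without loss}

\subsection{Functional setting}
In this section, $E$ is a space with norm $\|u\|_E^2=\sum w(k)^2|u_k|^2$, where $w\ge1$ is any weight, and $\mathcal M=\{k\in\mathcal I:|k|\le M\}$.

\subsubsection{Polynomials}
Let $\mathcal P_q$ be the space of polynomials
\[
F(u)=\sum_{\bk\in\mathcal M^{2q}}F_\bk\,u^\bk,\qquad u^\bk=u_{k_1}\cdots u_{k_q}\overline{u_{k_{q+1}}}\cdots\overline{u_{k_{2q}}},
\]
with complex coefficients that are symmetric in the first $q$ and in the last $q$ indices. We set
\[
\lambda(\bk)=\sum_{l\le q}k_l^2-\sum_{l>q}k_l^2,\qquad\Omega(\bk)=\sum_{l\le q}\omega_{k_l}-\sum_{l>q}\omega_{k_l},\qquad Z=\sum_{j\in\mathcal M}\omega_j|u_j|^2 .
\]
The Poisson bracket is $\{F,G\}=i\sum_j(\partial_{\overline{u_j}}F\,\partial_{u_j}G-\partial_{u_j}F\,\partial_{\overline{u_j}}G)$. Thus $\{u^\bk,Z\}=-i\Omega(\bk)u^\bk$. If $H$ is real and $i\dot u_j=\partial_{\overline{u_j}}H(u)$ for all $j$, then $\frac d{dt}F(u)=\{F,H\}(u)$.

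\subsubsection{Norms}
Let $F=(F_\bk)$ be an array, symmetric or not. Given a slot $n\in\{1,\dots,2q\}$, a level $a\in\Z$ and vectors $v=(v^{(l)})_{l\neq n}$, define the vector $F^{n,a}[v]$ by
\[
F^{n,a}[v]_j=\sum_{k_n=j,\ \lambda(\bk)=a}|F_\bk|\prod_{l\ne n}|v^{(l)}_{k_l}| .
\]
We write $F^a[v]$ when the slot is clear. Denoting by $\langle\lambda\rangle F$ the array $(\langle\lambda(\bk)\rangle F_\bk)$, we set
\[
\nn F_0=\max_n\ \sup_{b\in\R}\ \sup_{\|v^{(l)}\|_E\le1}\ \sum_{a\in\Z}\frac{\|F^{n,a}[v]\|_E}{\langle a-b\rangle},\qquad\nn F_1=\nn{\langle\lambda\rangle F}_0 .
\]
These norms are nondecreasing functions of the numbers $|F_\bk|$, and symmetrization does not increase them. Taking $b=0$ gives
\begin{equation}\label{eq:pointwise}
\sum_a\|F^{n,a}[v]\|_E\le\nn F_1\prod_{l\neq n}\|v^{(l)}\|_E,\qquad\text{hence}\qquad|F(u)|\le\nn F_1\|u\|_E^{2q}.
\end{equation}

\begin{lemma}\label{lem:poisson}
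If $F\in\mathcal P_q$, $G\in\mathcal P_{q'}$ and $j\in\{0,1\}$, then $\nn{\{F,G\}}_j\le8qq'\,\nn F_1\nn G_j$.
\end{lemma}

\begin{proof}
Up to symmetrization, $\{F,G\}$ is the sum of two arrays $\pm iqq'\,F\cdot G$, where $F\cdot G$ denotes the contraction of an index of $F$ with an index of $G$, exactly one of the two being conjugated. The contracted index cancels in $\lambda$, so levels add. We claim that, for arbitrary arrays,
\begin{equation}\label{eq:contraction}
\nn{F\cdot G}_0\le2\,\nn F_1\nn G_0 .
\end{equation}
Let $v'$ and $v''$ be the unit vectors inserted in the free slots of $F$ and of $G$ respectively. If the output slot belongs to $G$, the sum to be estimated is at most
\[
\sum_{a,c}\frac{\|G^a[F^c[v'],v'']\|_E}{\langle a+c-b\rangle}\le\nn G_0\sum_c\|F^c[v']\|_E\le\nn G_0\nn F_1 .
\]
If it belongs to $F$, we use $\langle a-b\rangle\le\langle c\rangle+\langle a+c-b\rangle$ to get
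\begin{align*}
\sum_{a,c}\frac{\|F^c[v',G^a[v'']]\|_E}{\langle a+c-b\rangle}
&\le\sum_a\frac1{\langle a-b\rangle}\sum_c\Big(\frac1{\langle c\rangle}+\frac1{\langle a+c-b\rangle}\Big)\big\|(\langle\lambda\rangle F)^c[v',G^a[v'']]\big\|_E\\
&\le2\,\nn F_1\sum_a\frac{\|G^a[v'']\|_E}{\langle a-b\rangle}.
\end{align*}
This proves \eqref{eq:contraction} and the case $j=0$. Since $\langle a+c\rangle\le\langle a\rangle+\langle c\rangle$, the array $\langle\lambda\rangle(F\cdot G)$ is dominated by $|F|\cdot(\langle\lambda\rangle|G|)+(\langle\lambda\rangle|F|)\cdot|G|$. Applying \eqref{eq:contraction} to both terms, with the roles exchanged in the second one, gives the case $j=1$.
\end{proof}

\subsubsection{Space-time norms}
Let $S(t)v=\sum_ke^{-ik^2t}v_kf_k$. For a compact interval $I$, let $Y_E(I)$ be the space of functions that can be written on $I$ as
\[
u(t)=\sum_{m\ge1}e^{ib_mt}S(t)v^{(m)},\qquad b_m\in\R,\quad\sum_m\|v^{(m)}\|_E<\infty .
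\]
We call the terms of this series \emph{atoms}. The norm is the infimum of $\sum_m\|v^{(m)}\|_E$ over all such representations. As a quotient of $\ell^1(\R;E)$, this is a Banach space. It embeds in $C(I;E)$ with norm one, and its norm is invariant under time translations. Bounded diagonal operators act on it, and $\Pi_Nu\to u$ in $Y_E(I)$ as $N\to\infty$.

\begin{lemma}\label{lem:time}
If $F\in\mathcal P_q$ and $|I|\le1$, then $\big|\int_IF(u(t))\,dt\big|\le3\,\nn F_0\|u\|_{Y_E(I)}^{2q}$.
\end{lemma}

\begin{proof}
By multilinearity, it suffices to insert an atom $e^{ib_lt}S(t)v^{(l)}$ in each slot $l$. The monomials of level $a$ then oscillate like $e^{i(b-a)t}$, where $b=\sum\pm b_l$, and $|\int_Ie^{i(b-a)t}dt|\le3\langle a-b\rangle^{-1}$. By the Cauchy--Schwarz inequality, the integral is at most $3\|v^{(1)}\|_{L^2}\sum_a\langle a-b\rangle^{-1}\|F^{1,a}[v]\|_{L^2}$.
\end{proof}

\subsection{Birkhoff normal form}
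Fix $k\in\mathcal M$ and set $J_0=|u_k|^2$. We say that $\bk\in\mathcal M^{2q}$ is \emph{unbalanced} if $k$ does not occur equally often among its first $q$ and its last $q$ entries. Equivalently, $\{u^\bk,J_0\}\ne0$. We state the normal form in terms of the approximate first integral that it produces.

\begin{theorem}\label{thm:BNF}
Let $p\in\{2,3\}$, $K>0$, and let $P\in\mathcal P_p$ be real valued with $\nn P_0\le K$. Let $r\ge1$ and $\gamma\in(0,1]$ be such that $|\Omega(\bk)|\ge\gamma$ for every unbalanced $\bk$ of length at most $6r$. Then there exist $J_n\in\mathcal P_{1+(p-1)n}$, $1\le n\le r$, such that
\[
\{J_0+\dots+J_r,Z+P\}=\{J_r,P\}\qquad\text{and}\qquad\nn{J_n}_1\le2R^n,
\]
where $R\le CKr^3/\gamma$ and $C$ depends only on $D$. Moreover, $|(J_1)_\bk|\le3|P_\bk|/|\Omega(\bk)|$ if $\bk$ is unbalanced, and $(J_1)_\bk=0$ otherwise.
\end{theorem}

\begin{proof}
We say that the elements of $\mathcal P_{1+(p-1)n}$ have order $n$. Orders add under the Poisson bracket. We work with formal series graded by the order, and write $\ad_\chi=\{\chi,\cdot\}$.

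\step{Step 1: algebra.}
We look for $\chi=\chi_1+\dots+\chi_r$, with $\chi_n$ of order $n$. For $1\le n\le r$, the term of order $n$ in $e^{\ad_\chi}(Z+P)$ is $\{\chi_n,Z\}+G_n$, where
\begin{equation}\label{eq:Gn}
G_n=\sum_{l\ge0}\frac1{l!}\sum_{n_1+\dots+n_l=n-1}\ad_{\chi_{n_1}}\!\cdots\ad_{\chi_{n_l}}P+\sum_{l\ge2}\frac1{l!}\sum_{n_1+\dots+n_l=n}\ad_{\chi_{n_1}}\!\cdots\ad_{\chi_{n_l}}Z
\end{equation}
involves only $\chi_1,\dots,\chi_{n-1}$. We define inductively $(\chi_n)_\bk=(G_n)_\bk/(i\Omega(\bk))$ if $\bk$ is unbalanced, and $(\chi_n)_\bk=0$ otherwise. Then $e^{\ad_\chi}(Z+P)$ commutes with $J_0$ up to order $r$.

Let $J_n$ be the term of order $n$ in $e^{-\ad_\chi}J_0$. By the Jacobi identity $e^{-\ad_\chi}$ preserves brackets, so $\{e^{-\ad_\chi}J_0,Z+P\}$ has no term of order at most $r$. This means that $\{J_n,Z\}+\{J_{n-1},P\}=0$ for $1\le n\le r$, which gives the identity of the theorem. The last assertion follows from $G_1=P$ and $J_1=-\{\chi_1,J_0\}$.

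\step{Step 2: estimates.}
If $\bk$ is unbalanced and of length at most $6r$, then
\begin{equation}\label{eq:divisor}
\langle\lambda(\bk)\rangle\le1+6rD+|\Omega(\bk)|\le(2+6rD)\gamma^{-1}|\Omega(\bk)| .
\end{equation}
Hence $\nn{\chi_n}_1\le(2+6rD)\gamma^{-1}\nn{G_n}_0$. Set $B=72r^2(2+6rD)\gamma^{-1}$. For $F$ of order at most $r$ and $j\in\{0,1\}$, Lemma \ref{lem:poisson} gives
\[
\nn{\ad_{\chi_n}F}_j\le B\,\nn{G_n}_0\nn F_j .
\]
By construction we also have $\nn{\ad_{\chi_n}Z}_0\le\nn{G_n}_0$. Let $R=16BK$ and $\Sigma_n=\sum_{1\le m\le n}BR^{-m}\nn{G_m}_0$. Inserting these bounds in \eqref{eq:Gn} and summing, we find
\[
\Sigma_n\le\tfrac1{16}e^{\Sigma_{n-1}}+\big(e^{\Sigma_{n-1}}-1-\Sigma_{n-1}\big),\qquad\Sigma_0=0 .
\]
By induction, $\Sigma_n\le1/4$ for all $n\le r$. Since $\nn{J_0}_1=1$, expanding $e^{-\ad_\chi}J_0$ in the same way gives $R^{-n}\nn{J_n}_1\le e^{\Sigma_r}\le2$.
\end{proof}

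\subsection{Dynamical corollary}

\begin{corollary}\label{cor:dyn}
In the setting of Theorem \ref{thm:BNF}, let $u$ solve the Hamiltonian system associated with $Z+P$. Assume that $\|u\|_{Y_E(I)}\le\eta$ for all $I\subset[-T,T]$ with $|I|\le1$, and that $\theta:=R\eta^{2p-2}\le1/2$. Then, for $|t|\le T$,
\[
\big||u_k(t)|^2-|u_k(0)|^2\big|\lesssim|J_1(u(t))|+|J_1(u(0))|+\eta^2\theta^2+\langle t\rangle Kr\,\eta^{2p}\theta^r .
\]
\end{corollary}

\begin{proof}
Let $J=J_0+\dots+J_r$. We have $\frac d{dt}J(u)=\{J_r,P\}(u)$. This polynomial has degree $2p+(2p-2)r$, and $\nn{\{J_r,P\}}_0\lesssim KrR^r$ by Lemma \ref{lem:poisson}. Applying Lemma \ref{lem:time} on intervals of length at most one, we obtain $|J(u(t))-J(u(0))|\lesssim\langle t\rangle Kr\eta^{2p}\theta^r$. Finally, \eqref{eq:pointwise} gives $\sum_{n\ge2}|J_n(u)|\le2\eta^2\sum_{n\ge2}\theta^n\le4\eta^2\theta^2$ at each time.
\end{proof}

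\section{Strichartz estimates and local theory}

From now on, $E=\Hc^3$ if $p=3$ and $E=L^2$ if $p=2$. The nonlinear part of the Hamiltonian is $P(u)=\frac\kappa p\int_\T|u|^{2p}dx$, and its coefficients are
\[
P_\bk=\frac\kappa p\int_\T f_{k_1}\cdots f_{k_p}\overline{f_{k_{p+1}}}\cdots\overline{f_{k_{2p}}}\,dx,\qquad\bk\in\mathcal I^{2p}.
\]

\subsection{Linear estimates}
We call \emph{free wave} a function $G(t,x)=\sum_{k\in\Z}g_ke^{i(\pm kx\pm k^2t)}$, for any fixed choice of the two signs. By \cite[Corollary 1.2]{DFGGL},
\begin{align}
\|G\|_{L^q(\T^2)}&\le C_q\|g\|_{\ell^2}&&\text{if }1\le q<6,\label{eq:S1}\\
\|G\|_{L^6(\T^2)}&\le C(\log L)^{1/6}\|g\|_{\ell^2}&&\text{if }\#\operatorname{supp}g\le L,\ L\ge2.\label{eq:S2}
\end{align}
For the cubic equation we also use Bourgain's estimate \cite[Proposition 2.6]{Bou93}:
\begin{equation}\label{eq:S3}
\Big\|\sum_{k,a\in\Z}g_{k,a}e^{i(\pm kx\pm k^2t-at)}\Big\|_{L^4(\T^2)}^2\lesssim\sum_{k,a}\langle a\rangle^{3/4}|g_{k,a}|^2 .
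\end{equation}

\begin{lemma}\label{lem:linear}
The functions $f_k$ are uniformly bounded. For $0\le s\le1/2$, $\|u\|_{H^s}^2$ is comparable to $\sum\langle k\rangle^{2s}|u_k|^2$. Moreover,
\begin{equation}\label{eq:coef}
|P_\bk|\lesssim\sum_{\iota\in\{\pm1\}^{2p}}\langle\iota\cdot\bk\rangle^{-2},
\end{equation}
and, for $|I|\le8$ and $L\ge e$,
\begin{align}
\|u\|_{L^5(I\times\T)}&\lesssim\|u\|_{Y_{L^2}(I)},\label{eq:L5}\\
\|u\|_{L^6(I\times\T)}&\lesssim(\log L)^{1/6}\big(\|u\|_{Y_{L^2}(I)}+(\log L)^{-3}\|u\|_{Y_{\Hc^3}(I)}\big).\label{eq:L6}
\end{align}
\end{lemma}

\begin{proof}
In the multiplicative case, the Fourier coefficients of $f_k$ are bounded and satisfy $(\omega_k-m^2)\widehat{f_k}(m)=\widehat{Wf_k}(m)=O(\|W\|_{L^2})$. Hence $|\widehat{f_k}(m)|\lesssim\langle k^2-m^2\rangle^{-1}\lesssim\langle|k|-|m|\rangle^{-2}$. So in both cases we can write
\begin{equation}\label{eq:fk}
f_k=\sum_\pm\sum_{m\in\Z}c^\pm_{k,m}e^{i(m\pm k)x},\qquad|c^\pm_{k,m}|\lesssim\langle m\rangle^{-2}.
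\end{equation}
This gives the uniform bound and, by Schur's test, the equivalence of norms. It also gives \eqref{eq:coef}, because $\langle\cdot\rangle^{-2}\ast\langle\cdot\rangle^{-2}\lesssim\langle\cdot\rangle^{-2}$ on $\Z$.

By \eqref{eq:fk}, $S(t)v$ is a sum over $\pm$ and $m$ of $e^{imx}$ times a free wave with coefficients $O(\langle m\rangle^{-2}|v_k|)$. Thus \eqref{eq:S1} and \eqref{eq:S2} hold for atoms. This yields \eqref{eq:L5} and $\|\Pi_Lu\|_{L^6}\lesssim(\log L)^{1/6}\|\Pi_Lu\|_{Y_{L^2}}$. To get \eqref{eq:L6}, we split $\Pi_L^\perp u$ into the blocks $L^{2^j}<|k|\le L^{2^{j+1}}$, $j\ge0$. Their $L^6$ norms are $\lesssim(2^j\log L)^{1/6-3}\|u\|_{Y_{\Hc^3}}$, and we sum over $j$.
\end{proof}

\subsection{Estimate of the nonlinearity}
For $0<\tau\le4$ we set $\mathfrak m_\tau(x)=\min(\tau,|x|^{-1})$. For $\vartheta\in[0,1]$ and $s\in[0,1/2]$, let $E_{\vartheta,s}$ be the space associated with the weight $w(k)=\log^3(e+|k|)+\vartheta\langle k\rangle^s$. Note that $E_{0,s}=\Hc^3$.

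\begin{proposition}\label{prop:multi}
There is a bounded function $\zeta$ on $(0,4]$, with $\zeta(\tau)\to0$ as $\tau\to0$, such that for all $b\in\R$ and all distinct slots $n,n'$,
\begin{equation}\label{eq:multi0}
\sum_a\mathfrak m_\tau(a-b)\|P^{n,a}[v]\|_{L^2}\le\zeta(\tau)\|v^{(n')}\|_{L^2}\prod_{l\ne n,n'}\|v^{(l)}\|_E .
\end{equation}
If $p=3$, we also have, uniformly in $\vartheta$ and $s$,
\begin{equation}\label{eq:multiw}
\sum_a\mathfrak m_\tau(a-b)\|P^{n,a}[v]\|_{E_{\vartheta,s}}\le\zeta(\tau)\prod_{l\ne n}\|v^{(l)}\|_{E_{\vartheta,s}} .
\end{equation}
In particular, the restriction of $P$ to $\mathcal M$ satisfies $\nn P_0\le\zeta(1)$ for every $M$.
\end{proposition}

\begin{proof}
We prove \eqref{eq:multi0} for the array $Q_\bk=\sum_\iota\langle\iota\cdot\bk\rangle^{-3/2}$, which dominates $P$ up to a constant. Since $\sum\langle m\rangle^{-3/2}<\infty$, it suffices to treat the indicator function $F$ of the set $\{\iota\cdot\bk=m\}$, uniformly in $\iota$ and $m$. We may assume that all vectors have nonnegative entries. We will use that
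\begin{equation}\label{eq:integral}
\sum_{\iota\cdot\bk=m,\ \lambda(\bk)=a}\ \prod_{l=1}^{2p}v^{(l)}_{k_l}=\frac1{4\pi^2}\int_{\T^2}e^{-i(mx+at)}\prod_{l=1}^{2p}G_l\,dx\,dt,
\end{equation}
where $G_l$ is a free wave with coefficients $v^{(l)}$. We set $x_a=\|F^{n,a}[v]\|_{L^2}$.

\step{Step 1: the cubic case.}
Write $x_a=\sum_jg_{j,a}F^{n,a}[v]_j$ with $\sum_jg_{j,a}^2\le1$. By \eqref{eq:integral}, $\sum_a\mathfrak m_\tau(a-b)x_a$ is the mean value of the product of $e^{-imx}$, three free waves, and
\[
\sum_{j,a}\mathfrak m_\tau(a-b)\,g_{j,a}\,e^{i(\pm jx\pm j^2t-at)} .
\]
We multiply this last function by $e^{i\lfloor b\rfloor t}$ and apply \eqref{eq:S3}. The square of its $L^4$ norm is $\lesssim\sum_a\langle a-b\rangle^{3/4}\mathfrak m_\tau(a-b)^2\lesssim\tau^{1/4}$. H\"older's inequality and \eqref{eq:S1} give the result with $\zeta(\tau)=C\tau^{1/8}$.

\step{Step 2: the quintic case, with four truncated vectors.}
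Assume that all the $v^{(l)}$ have unit $L^2$ norm, and that the four vectors with $l\ne n,n'$ are supported in $[-L,L]$, where $L\ge e$. Let $v^{(n)}$ be a further unit vector.

If $k_n\in B_j=[jL,(j+1)L)$, the relation $\iota\cdot\bk=m$ confines $k_{n'}$ to an interval $B_j'$ of length $9L$, and the intervals $B_j'$, $j\in\Z$, have bounded overlap. By H\"older's inequality and \eqref{eq:S2}, the corresponding part of \eqref{eq:integral} is $\lesssim\log L\,\|v^{(n)}\|_{\ell^2(B_j)}\|v^{(n')}\|_{\ell^2(B_j')}$. Summing over $j$ and taking the supremum over $v^{(n)}$, we get
\[
\sup_ax_a\lesssim\log L .
\]
On the other hand, positivity and Young's inequality give
\[
\Big(\sum_ax_a^2\Big)^{1/2}\le\Big\|\sum_aF^{n,a}[v]\Big\|_{L^2}\le\prod_{l\ne n,n'}\|v^{(l)}\|_{\ell^1}\lesssim L^2 .
\]
Using the first bound when $|a-b|\le L^4$, and the second one with the Cauchy--Schwarz inequality otherwise, we find $\sum_a\mathfrak m_\tau(a-b)x_a\lesssim\log^2L$. The second bound alone shows that this sum is also $\lesssim\tau^{1/2}L^2$.

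\step{Step 3: summation.}
Let $L_j=\exp(2^j)$. We split the sum defining $F^{n,a}[v]$ according to whether $\max_{l\ne n,n'}|k_l|$ lies in $[0,L_0]$ or in $(L_{j-1},L_j]$, $j\ge1$. In the latter case one of the four vectors is restricted to $|k|>L_{j-1}$, where its $L^2$ norm is $\lesssim2^{-3j}$ times its $\Hc^3$ norm. So Step 2 gives \eqref{eq:multi0} for $Q$, with
\[
\zeta(\tau)=C\sum_{j\ge0}2^{-3j}\min\big(4^j,\tau^{1/2}L_j^2\big).
\]
This function is bounded, and it tends to zero by dominated convergence.

\step{Step 4: weights.}
The weight $w$ is nondecreasing in $|x|$. It satisfies $w(6x)\lesssim w(x)$ and $1\le w(x)\lesssim\langle x\rangle^{1/2}$, uniformly in $\vartheta$ and $s$. Hence $w(k_n)\lesssim\langle\iota\cdot\bk\rangle^{1/2}\sum_{n'\ne n}w(k_{n'})$ for every $\iota$, and \eqref{eq:coef} gives
\[
w(k_n)|P_\bk|\lesssim Q_\bk\sum_{n'\ne n}w(k_{n'}).
\]
We obtain \eqref{eq:multiw} by applying \eqref{eq:multi0} for $Q$ to each term, with $v^{(n')}$ replaced by $wv^{(n')}$. The last assertion follows from $\langle x\rangle^{-1}\le\mathfrak m_1(x)$.
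\end{proof}

\subsection{Local well-posedness}\label{sec:local}
For $1\le M\le\infty$, with $\Pi_\infty=\mathrm{Id}$, we consider
\begin{equation}\label{NLSM}\tag{NLS$_M$}
i\partial_tu=\Lc u+\kappa\,\Pi_M(|u|^{2p-2}u),\qquad u=\Pi_Mu .
\end{equation}
For finite $M$, this is the Hamiltonian system associated with $Z+P$ on $\mathbb C^{\mathcal M}$. It preserves the $L^2$ norm, so its solutions are global.

For $M=\infty$, a \emph{solution} is a function that belongs to $Y_E$ locally in time and whose coefficients satisfy Duhamel's formula. This makes sense by \eqref{eq:L5}. If $S(-t)u(t)$ is locally in $H^b(\R;E)$ with $b>1/2$, then $u$ is locally in $Y_E$, as one sees by cutting off in time and expanding in Fourier series. Hence this class contains the solutions constructed in Bourgain spaces.

\begin{proposition}\label{prop:local}
There exist $\eta_0\in(0,1/2]$ and $C_0\ge1$ such that, for all $M\le\infty$, any datum $u(0)=\Pi_Mu(0)$ with $\|u(0)\|_E\le\eta_0$ generates a solution $u\in Y_E([-4,4])$ of \eqref{NLSM}. These solutions have the following properties.
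\begin{enumerate}
\item[(i)] For $X\in\{L^2,E\}$, any two of them satisfy $\|u-\tilde u\|_{Y_X([-4,4])}\le C_0\|u(0)-\tilde u(0)\|_X$.
\item[(ii)] If $p=3$, $0<s\le1/2$ and $u(0)\in H^s$, then $\|u\|_{C([-4,4];H^s)}\lesssim1+\|u(0)\|_{H^s}$.
\item[(iii)] If the data converge in $E$ as $M\to\infty$, then the solutions converge in $Y_E([-4,4])$ to the corresponding solution of \eqref{NLS}.
\end{enumerate}
Moreover, any solution on an interval is determined by its initial datum.
\end{proposition}

\begin{proof}
Let $\mathcal A_\tau$ be the Banach algebra of scalar functions $\sum c_me^{ib_mt}$ on $[-\tau,\tau]$, normed by $\inf\sum|c_m|$. The Fourier series of the triangle wave of period $4\tau$ shows that $\|t\|_{\mathcal A_\tau}\le\tau$. Using a power series when $|y|\tau\le1$ and the explicit primitive otherwise, we deduce that
\begin{equation}\label{eq:primitive}
\Big\|\int_0^te^{iyt'}dt'\Big\|_{\mathcal A_\tau}\le2\,\mathfrak m_\tau(y),\qquad y\in\R .
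\end{equation}
Next, $e^{-it\Lc}=S(t)U(t)$, where $U(t)$ is diagonal with entries $e^{-it(\omega_k-k^2)}$. Expanding again in power series, we can write $U(t)=\sum_me^{ib_mt}U_m$ on $[-4,4]$, with $U_m$ diagonal and $\sum\|U_m\|\le e^{4D}$. In particular, $\|e^{-it\Lc}v\|_{Y_X}\le e^{4D}\|v\|_X$ for every weighted space $X$.

Consider the multilinear operator
\[
\mathcal D(u^{(1)},\dots,u^{(2p-1)})=\int_0^te^{-i(t-t')\Lc}\big(u^{(1)}\cdots u^{(p)}\,\overline{u^{(p+1)}}\cdots\overline{u^{(2p-1)}}\big)(t')\,dt' .
\]
If its arguments are atoms $e^{ib_lt}S(t)v^{(l)}$ with finitely many modes, the product equals $\sum_ae^{i(b-a)t'}S(t')z^{(a)}$, where $b=\sum\pm b_l$ and $|z^{(a)}_j|\le p\,P^{2p,a}[v]_j$. By \eqref{eq:primitive} and the expansions of $U(t)$ and $U(-t')$,
\[
\|\mathcal D(u^{(1)},\dots,u^{(2p-1)})\|_{Y_X([-\tau,\tau])}\lesssim\sup_{b'\in\R}\sum_a\mathfrak m_\tau(a-b')\|P^{2p,a}[v]\|_X .
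\]
We apply Proposition \ref{prop:multi} and pass to general arguments by density and \eqref{eq:L5}. On $[-\tau,\tau]$ this gives, for any $n'$,
\begin{equation}\label{eq:duhamel}
\|\mathcal D\|_{Y_E}\lesssim\zeta(\tau)\prod_l\|u^{(l)}\|_{Y_E},\qquad
\|\mathcal D\|_{Y_{L^2}}\lesssim\zeta(\tau)\|u^{(n')}\|_{Y_{L^2}}\prod_{l\ne n'}\|u^{(l)}\|_{Y_E}.
\end{equation}
If $p=3$, the first bound also holds with $E_{\vartheta,s}$ in place of $E$.

It follows that, if $\eta_0$ is small, the map $\Phi_M(u)=e^{-it\Lc}u(0)-i\kappa\Pi_M\mathcal D(u,\dots,u)$ is a $\frac12$-contraction of a small ball of $Y_E([-4,4])$ independent of $M$. This gives existence, and (i) follows from \eqref{eq:duhamel}. If $u^M$ denotes the fixed point, then $\|u^M-u^\infty\|_{Y_E}\le2\|\Phi_M(u^\infty)-\Phi_\infty(u^\infty)\|_{Y_E}$, which proves (iii).

For (ii), we take $\vartheta=\eta_0/(1+\|u(0)\|_{H^s})$, so that $\|u(0)\|_{E_{\vartheta,s}}\lesssim\eta_0$. The same contraction argument then applies in $Y_{E_{\vartheta,s}}$ and gives $\vartheta\|u(t)\|_{H^s}\lesssim\eta_0$.

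Finally, since $\zeta(\tau)\to0$, \eqref{eq:duhamel} shows that two solutions of any size that agree at some time also agree near that time. This proves uniqueness.
\end{proof}

\section{Proof of Theorems \ref{thm:Hs}, \ref{thm:log} and \ref{thm:cubic}}

We first prove Theorem \ref{thm:cubic} together with the main assertion of Theorem \ref{thm:log}. Fix $k\in\mathcal I$ and a finite $M\ge|k|$, and let $u$ solve \eqref{NLSM} with datum $\Pi_Mu^{(0)}$. If $p=3$ we set $T=\delta^{-1/2}$, and if $p=2$ we let $T>0$ be arbitrary.

We have $\|u(t)\|_{L^2}\le\eps$ for all $t$. When $p=3$, we prove in section \ref{sec:long} that \eqref{eq:long} holds uniformly in $M$; here $\eps\log^3N=\eps^{3/4}$. So Proposition \ref{prop:local}(i), with $\tilde u=0$, shows that for all $I\subset[-T,T]$ with $|I|\le1$,
\begin{equation}\label{eq:apriori}
\|u\|_{Y_{L^2}(I)}\lesssim\eps,\qquad\|u\|_{Y_E(I)}\le\eta:=\begin{cases}C\eps^{3/4}&\text{if }p=3,\\ C\eps&\text{if }p=2.\end{cases}
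\end{equation}
Applying Proposition \ref{prop:local}(iii) finitely many times, we see that the solution of \eqref{NLS} exists on $[-T,T]$ and is the limit of $u$ in $C([-T,T];E)$ as $M\to\infty$. It is therefore enough to prove the estimates for $u$. We set
\[
\Lambda=\log\frac{\log\eps^{-1}}{\log(2\langle k\rangle)},\qquad\Lambda_0=3+24\alpha,\qquad\beta=\frac{\Lambda_0e^{\Lambda_0}}{12\alpha}\ge e^{6\alpha}.
\]

\subsection{Control of the high actions}
Since the $f_k$ are uniformly bounded, we have $\big|\frac d{dt}|u_k|^2\big|\lesssim\eps\|u(t)\|_{L^{2p-1}}^{2p-1}$. By \eqref{eq:L5} and \eqref{eq:apriori}, it follows that for every $k$,
\begin{equation}\label{eq:trivial}
\big||u_k(t)|^2-|u_k(0)|^2\big|\lesssim\eps^{2p}\langle t\rangle,\qquad|t|\le T .
\end{equation}
It remains to bound the same quantity by $C\eps^{2p}\langle k\rangle^\beta$ for $|t|\le\min(T,T_k(\eps))$. If $\Lambda\le\Lambda_0$, then $T_k(\eps)=(2\langle k\rangle)^{\Lambda e^\Lambda/(12\alpha)}\le(2\langle k\rangle)^\beta$, and \eqref{eq:trivial} is sufficient. We now assume that $\Lambda>\Lambda_0$.

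\subsection{Choice of the parameters for the low actions}
Let
\[
r=\Big\lfloor\frac{\Lambda-\log4}{6\alpha}\Big\rfloor .
\]
Since $\Lambda>\Lambda_0$, we have $r\ge\Lambda/(12\alpha)\ge2$, and therefore $T_k(\eps)\le\eps^{-r}$. We also have $r\lesssim\log\log\eps^{-1}$.

Let $\bk$ be unbalanced and of length $2q$. After cancellations, $\Omega(\bk)$ is a combination as in Definition \ref{def:nr}, in which the index $k$ appears and $\sum|m_l|\le2q$. Hence
\begin{equation}\label{eq:sd}
|\Omega(\bk)|\ge\rho\,(2\langle k\rangle)^{-\exp(2\alpha q)} .
\end{equation}
Since $\exp(6\alpha r)\le e^\Lambda/4$, Theorem \ref{thm:BNF} applies with $\gamma=\rho\,\eps^{1/4}$ and $K=\zeta(1)$. Thus $R\lesssim r^3\eps^{-1/4}$, and for $\eps$ small enough
\[
\theta=R\eta^{2p-2}\le\eps^{p-1/2}.
\]
For both values of $p$, using $r\ge2$, we deduce that
\[
\eta^2\theta^2\lesssim\eps^{2p}\qquad\text{and}\qquad\eps^{-r}r\,\eta^{2p}\theta^r\le r\,\eps^{(p-3/2)r}\eta^{2p}\lesssim\eps^{2p}.
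\]
By Corollary \ref{cor:dyn}, it only remains to show that
\begin{equation}\label{eq:J1}
|J_1(v)|\lesssim\langle k\rangle^\beta\|v\|_{L^2}^{2p},\qquad v\in\mathbb C^{\mathcal M}.
\end{equation}

\subsection{Estimate of the first correction}
We use \eqref{eq:sd} with $q=p\le3$, and \eqref{eq:divisor} with $r=1$. Together with the last assertion of Theorem \ref{thm:BNF}, they give
\[
|(J_1)_\bk|\lesssim\langle k\rangle^\beta\langle\lambda(\bk)\rangle^{-1}|P_\bk| .
\]
If $p=2$, this means that $\nn{J_1}_1\lesssim\langle k\rangle^\beta$ with $E=L^2$, and \eqref{eq:J1} follows from \eqref{eq:pointwise}.

If $p=3$, we use in addition that $(J_1)_\bk=0$ unless some entry $k_n$ equals $k$. By \eqref{eq:coef}, it suffices to bound
\[
\sum_{\iota\cdot\bk=m,\ k_n=k}\langle\lambda(\bk)\rangle^{-1}\prod_{l=1}^6|v_{k_l}|
\]
uniformly in $\iota$, $m$ and $n$. By \eqref{eq:integral}, this sum is at most $|v_k|\int_{\T^2}|\Theta(t)|\prod_{l\ne n}|G_l|\,dx\,dt$, where $\Theta(t)=\sum_a\langle a\rangle^{-1}e^{-iat}$. The Hausdorff--Young inequality shows that $\Theta\in L^{11}(\T)$. We put the five free waves in $L^{11/2}(\T^2)$ and apply \eqref{eq:S1}. This proves \eqref{eq:J1}, hence Theorem \ref{thm:cubic} and the main assertion of Theorem \ref{thm:log}.

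\subsection{Sobolev and logarithmic Sobolev data}
Let $N=\exp(\eps^{-1/12})$. If $\|u^{(0)}\|_{\Hc^\sigma}\le\eps$ with $\sigma\ge3$, then \eqref{eq:data} holds with $\delta=\eps(\log N)^{3-\sigma}=\eps^{(\sigma+9)/12}$. For small $\eps$ we have $N^{-1}\le\delta\le\eps$ and $\delta^{-1/2}\ge\eps^{-\sigma/24}$. This completes the proof of Theorem \ref{thm:log}.

For Theorem \ref{thm:Hs} we may assume that $s\le1/2$. By Lemma \ref{lem:linear}, if $\eps$ is small enough depending on $s$,
\[
\|\Pi_N^\perp u^{(0)}\|_{\Hc^3}\le C_sN^{-s/2}\exp(\eps^{-1/13})\le\delta:=\exp(-2\eps^{-1/13}).
\]
For small $\eps$ we again have $N^{-1}\le\delta\le\eps$, and $T_k(\eps)\le\exp(C\log\eps^{-1}\log\log\eps^{-1})\le\delta^{-1/2}$ for all $k$. So Theorem \ref{thm:Hs} follows from Proposition \ref{prop:long} and Theorem \ref{thm:log}. \qed

\section{Long time well-posedness}\label{sec:long}

In this section we prove Proposition \ref{prop:long}, so $p=3$. We establish \eqref{eq:long} for the solution $u$ of \eqref{NLSM} with finite $M$ and datum $\Pi_Mu^{(0)}$, which still satisfies \eqref{eq:data}. The proposition then follows by applying Proposition \ref{prop:local} finitely many times.

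Adding a constant to $\Lc$ only multiplies $u$ by a factor $e^{ibt}$, which changes none of our norms. We may therefore assume that $\omega_j\ge1$, so that $\omega_j$ is comparable to $\langle j\rangle^2$. Since $\overline{u(-t,-x)}$ is also a solution, we only consider $t\ge0$. We set $\eta_1=\eta_0/C_0$ and, for integers $n\geq0$,
\[
A_j(n)=\int_n^{n+1}|u_j(t)|^2\,dt .
\]

\subsection{An almost conservation law}

\begin{lemma}\label{lem:flux}
If $\|u(n)\|_{\Hc^3}\le\eta_1$ and $0<h\le1$, then
\[
\Big|\sum_j\sin(\omega_jh)\big(A_j(n+1)-A_j(n)\big)\Big|\lesssim h+\Big(\sum_j\min(1,\omega_jh)^2A_j(n)\Big)^{4/3}.
\]
\end{lemma}

\begin{proof}
We may assume that $n=0$. By Proposition \ref{prop:local}, $\|u\|_{Y_{\Hc^3}([-4,4])}\le\eta_0\le1/2$. By \eqref{eq:L6}, the functions $e^{ih'\Lc}u$, $h'\in\R$, are uniformly bounded in $L^6([-4,4]\times\T)$. We set
\[
v(t)=u(t+h),\qquad d=v-u,\qquad\Gamma(t)=\int_\T u(t)\overline{v(t)}\,dx .
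\]

\step{Step 1: comparison with the linear flow.}
By Duhamel's formula between $t$ and $t+h$,
\[
\Big|\Gamma(t)-\sum_je^{i\omega_jh}|u_j(t)|^2\Big|\le\int_0^h\|e^{i(h-h')\Lc}u(t)\|_{L^6}\|u(t+h')\|_{L^6}^5\,dh' .
\]
We integrate in $t$ and apply H\"older's inequality for each $h'$. This gives
\begin{equation}\label{eq:Gamma}
\int_0^2\Big|\Gamma(t)-\sum_je^{i\omega_jh}|u_j(t)|^2\Big|\,dt\lesssim h .
\end{equation}

\step{Step 2: the cancellation.}
Both $u$ and $v$ solve \eqref{NLSM}, and $\Lc$ and $\Pi_M$ are self-adjoint. Therefore
\begin{equation}\label{eq:dGamma}
\frac d{dt}\Im\Gamma=\kappa\int_\T(|v|^4-|u|^4)\,\Re(u\overline v)\,dx .
\end{equation}
Substituting $2\Re(u\overline v)=|u|^2+|v|^2-|d|^2$, we obtain the pointwise identity
\[
(|v|^4-|u|^4)\,\Re(u\overline v)=\tfrac23(|v|^6-|u|^6)-\tfrac16(|v|^2-|u|^2)^3-\tfrac12(|v|^4-|u|^4)|d|^2 .
\]
The last two terms are $O\big(|d|^3(|u|+|v|)^3\big)$. We integrate \eqref{eq:dGamma} against $\phi(t)=\max(0,1-|t-1|)$. The contribution of the first term is
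\[
\frac{2\kappa}3\int_0^3\big(\phi(t-h)-\phi(t)\big)\|u(t)\|_{L^6}^6\,dt=O(h).
\]
The left-hand side gives $\int_1^2\Im\Gamma\,dt-\int_0^1\Im\Gamma\,dt$. Using \eqref{eq:Gamma}, we conclude that
\begin{equation}\label{eq:cubic}
\Big|\sum_j\sin(\omega_jh)\big(A_j(1)-A_j(0)\big)\Big|\lesssim h+\|d\|_{L^6([0,2]\times\T)}^3 .
\end{equation}

\step{Step 3: size of the increment.}
Let $y=\|d\|_{Y_{L^2}([0,2])}$, which we may assume to be nonzero. We have $y\le\|d\|_{Y_{\Hc^3}([0,2])}\le1$. Applying \eqref{eq:L6} with $\log L=y^{-1/3}$ gives
\[
\|d\|_{L^6([0,2]\times\T)}^3\lesssim y^{17/6}\le y^{8/3}.
\]
For any $t_0\in[0,1]$, the data $u(t_0)$ and $v(t_0)$ have $\Hc^3$ norm at most $\eta_0$. So Proposition \ref{prop:local}(i), applied at time $t_0$, gives $y\le C_0\|d(t_0)\|_{L^2}$. By conservation of the $L^2$ norm, $\|d\|_{L^2}^2=2\|u\|_{L^2}^2-2\Re\Gamma$. Averaging over $t_0$ and using \eqref{eq:Gamma}, we find
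\[
y^2\lesssim h+\sum_j\big(1-\cos(\omega_jh)\big)A_j(0)\lesssim h+\sum_j\min(1,\omega_jh)^2A_j(0).
\]
Inserting these two bounds in \eqref{eq:cubic} proves the lemma.
\end{proof}

\subsection{Modified energy and conclusion}
For $y>0$, let
\[
\psi(y)=\int_0^1\sin(yz)\,dz=\frac{1-\cos y}y .
\]
We have $0\le\psi(y)\le2\min(y,y^{-1})$ for all $y>0$, and $\psi(y)\ge y/3$ for $y\le1$. With $m_0=\lceil8\log_2N\rceil$, we define
\[
\varphi_j=\sum_{m\ge m_0}m^6\,\psi(2^{-m}\omega_j),\qquad\mathcal E(n)=\sum_j\varphi_jA_j(n).
\]

\step{Step 1: properties of the weight.}
Let $m\ge m_0$. If $\omega_j\le2^m$, the term of index $m$ gives $\varphi_j\gtrsim m^62^{-m}\omega_j$. Otherwise, the term of index $m'=\lceil\log_2\omega_j\rceil>m$ gives $\varphi_j\gtrsim(m')^6$. It follows that
\begin{equation}\label{eq:lower}
m^6\min(1,2^{-m}\omega_j)^2\lesssim\varphi_j\qquad\text{and}\qquad\log^6(e+|j|)\lesssim\log^6N+\varphi_j .
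\end{equation}
Conversely, the bounds $\psi(y)\le2\min(y,y^{-1})\le2y^{1/2}$ give
\begin{equation}\label{eq:upper}
\varphi_j\lesssim\log^6(e+|j|)\qquad\text{and}\qquad\varphi_j\lesssim m_0^6\,2^{-m_0/2}\langle j\rangle\lesssim N^{-3}\langle j\rangle .
\end{equation}

\step{Step 2: the initial value.}
By \eqref{eq:data}, $\|u(0)\|_{\Hc^3}\lesssim\eps\log^3N+\delta$, so $\|u(0)\|_{\Hc^3}\le\eta_1$ if $c$ is small. Let $\tilde u$ solve \eqref{NLSM} with datum $\Pi_Nu(0)$. By Proposition \ref{prop:local}(i) and (ii), on $[0,1]$ we have $\|u-\tilde u\|_{\Hc^3}\lesssim\delta$ and $\|\tilde u\|_{H^{1/2}}^2\lesssim N$. We apply the first bound of \eqref{eq:upper} to $u-\tilde u$ and the second one to $\tilde u$. Since $N^{-1}\le\delta$, this gives a constant $C_1$ such that
\[
\mathcal E(0)\le C_1\delta^2 .
\]

\step{Step 3: the increments.}
Assume that $\|u(n)\|_{\Hc^3}\le\eta_1$. We average the estimate of Lemma \ref{lem:flux} over $h\in(0,2^{-m}]$, multiply by $m^6$ and sum over $m\ge m_0$. By the first bound of \eqref{eq:lower},
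\begin{equation}\label{eq:increment}
|\mathcal E(n+1)-\mathcal E(n)|\lesssim\sum_{m\ge m_0}m^6\Big(2^{-m}+\big(m^{-6}\mathcal E(n)\big)^{4/3}\Big)\lesssim N^{-7}+\mathcal E(n)^{4/3}.
\end{equation}

\step{Step 4: induction.}
Let $n\le\delta^{-1/2}$, and assume that
\begin{equation}\label{eq:induction}
\|u(n')\|_{\Hc^3}\le\eta_1\quad\text{and}\quad\mathcal E(n')\le2C_1\delta^2\qquad\text{for all integers }0\le n'\le n .
\end{equation}
This holds for $n=0$ by Step 2. By the second bound of \eqref{eq:lower} and the conservation of the $L^2$ norm,
\[
\int_n^{n+1}\|u(t)\|_{\Hc^3}^2\,dt\lesssim\eps^2\log^6N+\delta^2 .
\]
So there is $t_0\in[n,n+1]$ with $\|u(t_0)\|_{\Hc^3}\lesssim\eps\log^3N+\delta$. Proposition \ref{prop:local}(i), applied at time $t_0$, gives \eqref{eq:long} on $[n,n+1]$ with a constant independent of $n$. In particular, $\|u(n+1)\|_{\Hc^3}\le\eta_1$ if $c$ is small. Moreover, summing \eqref{eq:increment} yields
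\[
\mathcal E(n+1)\le C_1\delta^2+C(n+1)\delta^{8/3}\le C_1\delta^2+2C\delta^{13/6}\le2C_1\delta^2,
\]
again if $c$ is small. Thus \eqref{eq:induction} holds with $n+1$ in place of $n$. This proves \eqref{eq:long} for $0\le t\le\delta^{-1/2}$, and Proposition \ref{prop:long} follows. \qed

\begin{thebibliography}{DFGGL}

\bibitem[AK]{AK} C.~Abou Khalil, \emph{Birkhoff normal form in low regularity for the nonlinear quantum harmonic oscillator}, arXiv:2211.13076.

\bibitem[BaG]{BG06} D.~Bambusi and B.~Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

\bibitem[BeG]{BG21} J.~Bernier and B.~Gr\'ebert, \emph{Birkhoff normal forms for Hamiltonian PDEs in their energy space}, J. \'Ec. polytech. Math. 9 (2022), 681--745.

\bibitem[BGR]{BGR} J.~Bernier, B.~Gr\'ebert and T.~Robert, \emph{Dynamics of quintic nonlinear Schr\"odinger equations in $H^{2/5^+}(\T)$}, arXiv:2305.05236.

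\bibitem[Bo1]{Bou93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem[Bo2]{Bou04} J.~Bourgain, \emph{A remark on normal forms and the ``$I$-method'' for periodic NLS}, J. Anal. Math. 94 (2004), 125--157.

\bibitem[CKSTT]{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem[CET]{CET} P.~Constantin, W.~E and E.~S.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem[DFGGL]{DFGGL} Y.~Deng, C.~Fan, S.~Guo, Z.~Guo and Y.~Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

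\bibitem[DR]{DR} J.~Duchon and R.~Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity 13 (2000), 249--255.

\bibitem[GMW]{GMW} L.~Guth, D.~Maldague and H.~Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024), 875--917.

\bibitem[LWX]{LWX} Y.~Li, Y.~Wu and G.~Xu, \emph{Global well-posedness for the mass-critical nonlinear Schr\"odinger equation on $\T$}, J. Differential Equations 250 (2011), 2715--2736.

\bibitem[LY]{LY} Z.~K.~Li and P.-L.~Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949.

\bibitem[PT]{PT} J.~P\"oschel and E.~Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem[SY]{SY} N.~Skouloudis and J.~Yu, \emph{Strichartz estimates and small-mass global well-posedness for the periodic quintic NLS in 1D}, arXiv:2606.00389.

\end{thebibliography}

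\end{document}
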